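\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{define}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\Mas}{\mathrm{Maslov}(\vp)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[A short proof of the Cornwell--Jones formula]{A short proof of the stability index formula for traveling waves in activator-inhibitor systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornwell and Jones proved that, for a traveling pulse in an activator-inhibitor system, the derivative of the Evans function at the origin is an explicit integral times the Lazutkin--Treschev invariant, and that the sign of this invariant is given by the parity of the Maslov index. We deduce both statements from Lagrange's identity and one lemma of linear algebra. The lemma gives the leading term of the determinant of two Lagrangian frames at an intersection of any dimension. No assumption on the direction of propagation or the shape of the tails is needed.
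\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The Evans function and the Maslov index both record how the stable and unstable bundles of a nonlinear wave meet. The first does so as the spectral parameter varies, and the second as one moves along the wave. In this note we give a short proof of a theorem of Cornwell and Jones \cite{CJ} that ties the two together. The point is that a single expansion of a determinant serves for both variables.

A relation of this kind was first obtained for standing waves by Chardard and Bridges \cite{CB}, who used Souriau's description of the Maslov index on a universal cover. Burchell and Bridges \cite{BB} later applied that result to Hamiltonian PDE. The version for traveling waves in \cite{CJ} is based on the crossing forms of Robbin and Salamon \cite{RS} and on the index of a homoclinic orbit defined by Chen and Hu \cite{CH}. Cornwell \cite{Co} went on to use this index to count eigenvalues in skew-gradient systems.

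The equations under study are
\begin{equation}\label{pde}
\begin{aligned}
u_t&=u_{xx}+f(u)-\sigma v,\\
v_t&=v_{xx}+g(v)+\alpha u,
\end{aligned}
\end{equation}
with $f,g\in C^2(\bbR)$ and $\alpha,\sigma>0$. The origin is taken to be a linearly stable rest state of the kinetics:
\begin{equation}\label{kinetics}
f'(0)+g'(0)<0,\qquad f'(0)g'(0)+\sigma\alpha>0.
\end{equation}
Let $(\hat u,\hat v)$ be a nonconstant solution that depends only on $z=x-ct$ and decays exponentially as $z\to\pm\infty$. Write $\vp=(\hat u,\hat v,\hat u'/\sigma,\hat v'/\alpha)$ for the corresponding homoclinic orbit, and $D(\lambda)$ for its Evans function. At $\lambda=0$, the stable and unstable bundles have bases $\{u_1,\vp'\}$ and $\{\vp',u_4\}$, normalized in \S 2. The linearized flow conserves a symplectic form $\Omega$, described in \S 3, and the number $\Omega(u_1,u_4)$ is called the \emph{Lazutkin--Treschev invariant}.

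The theorem of \cite{CJ} has two parts. The first, proved here in \S 4, is
\begin{equation}\label{derivative}
D'(0)=\Omega(u_1,u_4)\int_{-\infty}^{\infty}e^{cz}\left(\frac{(\hat u')^2}{\sigma}-\frac{(\hat v')^2}{\alpha}\right)dz.
\end{equation}
The second, proved in \S 5, says that a transversely constructed wave satisfies
\begin{equation}\label{parity}
\sgn\Omega(u_1,u_4)=(-1)^{\Mas}.
\end{equation}
Together they yield the instability criterion recalled in \S 6.

The proof in \cite{CJ} differentiates a determinant in four separate calculations: in $\lambda$ by Jacobi's formula (Lemma 3 there), at the endpoint of the path, at one-dimensional crossings (Lemma 4), and to second order at two-dimensional crossings (Lemma 5). It ends by going through cases according to the parity of the index and the direction of the last crossing. Here all four calculations are instances of Lemma \ref{factor}, which is proved by a column operation and a block triangular matrix, and no cases arise. The integral in \eqref{derivative} comes directly from Lagrange's identity, so we neither differentiate the eigenvalue equation in $\lambda$ nor rescale solutions by their individual decay rates. As a result, hypotheses (A1)--(A3) of \cite{CJ} can be dropped. These require negative speed, real and distinct eigenvalues at the rest state, and generic decay of the tails.

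Much of the framework is borrowed. The form $\Omega$, the argument that the bundles are Lagrangian, and the plan of counting sign changes of a determinant come from \cite{CJ}. Identity \eqref{volume} is a case of a formula in \cite{CB}. The column operation is classical. It is how one shows that a determinant of Jacobi fields vanishes to the order of the conjugate point \cite{Mo} (compare the parity theory of \cite{FP}), and it is the usual first step in computing $D'(0)$ \cite{Sa}. A sign attached to two oriented Lagrangian planes that need not be transverse already appears in \cite{LV}. What we add is the factorization in Lemma \ref{factor} as the common source of \eqref{derivative} and \eqref{parity}. The only results quoted in their proofs are the standard facts needed to define $D$.

\section{The Linearization and Its Evans Function}
Linearizing \eqref{pde} about the wave in the moving frame gives the eigenvalue problem
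\begin{equation}\label{second order}
LP:=P''+cP'+B(z)P=\lambda P,\qquad
P=\begin{pmatrix}p\\ q\end{pmatrix},\quad
B=\begin{pmatrix}f'(\hat u)&-\sigma\\ \alpha&g'(\hat v)\end{pmatrix}.
\end{equation}
Only real $\lambda$ will be needed. In the variable $Y=(p,q,p'/\sigma,q'/\alpha)$, this is a system
\begin{equation}\label{first order}
Y'=A(\lambda,z)Y
\end{equation}
whose matrix has trace $-2c$ and converges exponentially to a limit $A_\infty(\lambda)$ as $z\to\pm\infty$.

By \eqref{kinetics}, there is a $\delta>0$ such that the eigenvalues $\nu_1,\nu_2$ of $B(\pm\infty)$ have real part less than $-2\delta$. The eigenvalues of $A_\infty(\lambda)$ are
\[
-\frac c2\pm\sqrt{\frac{c^2}{4}+\lambda-\nu_j},\qquad j=1,2.
\]
Let $\lambda>-\delta$. Since $(\mathrm{Re}\sqrt w)^2\geq\mathrm{Re}\,w$, the square roots have real part greater than $\kappa:=\sqrt{c^2/4+\delta}>|c|/2$. Hence $A_\infty(\lambda)$ has a stable plane $V^s(\lambda)$ and an unstable plane $V^u(\lambda)$. Let $m_s(\lambda)$ and $m_u(\lambda)$ be its traces on these planes. Represent the planes by nonzero two-vectors $\zeta_s(\lambda)$ and $\zeta_u(\lambda)$, analytic in $\lambda$. Identifying $\bigwedge^4\bbR^4$ with $\bbR$ by the determinant, we orient them so that
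\begin{equation}\label{orientation}
\zeta_s(0)\wedge\zeta_u(0)>0.
\end{equation}

We use the following standard facts about asymptotically constant systems; see \cite[\S\S 3--4]{AGJ} and \cite[\S\S 3--4]{Sa}. The solutions of \eqref{first order} that decay as $z\to\infty$ have a basis $u_1,u_2$, and those that decay as $z\to-\infty$ have a basis $u_3,u_4$. These bases can be taken analytic in $\lambda$, with
\begin{equation}\label{limits}
\lim_{z\to\infty}e^{-m_sz}\,u_1\wedge u_2=\zeta_s,\qquad
\lim_{z\to-\infty}e^{-m_uz}\,u_3\wedge u_4=\zeta_u.
\end{equation}
Moreover, with $C$ locally uniform in $\lambda$,
\begin{equation}\label{decay}
e^{cz/2}|u_i(\lambda,z)|\leq Ce^{-\kappa|z|}\qquad
(z\geq0\text{ if }i=1,2;\quad z\leq0\text{ if }i=3,4).
\end{equation}
The planes $E^s(\lambda,z)=\mathrm{sp}\{u_1,u_2\}$ and $E^u(\lambda,z)=\mathrm{sp}\{u_3,u_4\}$ are the \emph{stable} and \emph{unstable bundles}.

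\begin{define}
The \textbf{Evans function} is $D(\lambda)=e^{2cz}\det[u_1,u_2,u_3,u_4](\lambda,z)$. By Liouville's formula, it does not depend on $z$.
\end{define}

When $\lambda=0$, the function $\vp'$ is a nonzero solution of \eqref{first order} that decays at both ends. After changing each basis by a constant matrix of determinant one, we may therefore assume that
\begin{equation}\label{normalization}
u_2(0,z)=u_3(0,z)=\vp'(z).
\end{equation}
The bases used in \cite{CJ} are one choice satisfying \eqref{orientation}--\eqref{normalization}. Any such choice will do below. In the expression $\Omega(u_1,u_4)$, we always take $\lambda=0$.

\section{Symplectic Structure and a Factorization Lemma}
Following \cite{CJ}, set
\[
\omega=de_1\wedge de_3-de_2\wedge de_4,\qquad \Omega=e^{cz}\omega.
\]
A plane in $\bbR^4$ is \emph{Lagrangian} if $\omega$ vanishes on it. Since $\omega$ is nondegenerate, such a plane is its own $\omega$-orthogonal complement. We also use the indefinite product $\langle P,\tilde P\rangle=p\tilde p/\sigma-q\tilde q/\alpha$ on $\bbR^2$. Lagrange's identity for \eqref{second order} then reads as follows.

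\begin{lemma}\label{lagrange}
Let $Y$ and $\tilde Y$ solve \eqref{first order} with parameters $\lambda$ and $\tilde\lambda$, and let $P$ and $\tilde P$ consist of their first two components. Then
\begin{equation}\label{lagrange id}
\frac{d}{dz}\Omega(Y,\tilde Y)=(\tilde\lambda-\lambda)\,e^{cz}\langle P,\tilde P\rangle.
\end{equation}
In particular, $\Omega(Y,\tilde Y)$ is constant if $\lambda=\tilde\lambda$, and $E^s(\lambda,z)$ and $E^u(\lambda,z)$ are Lagrangian.
\end{lemma}

\begin{proof}
We have $\omega(Y,\tilde Y)=\langle P,\tilde P'\rangle-\langle P',\tilde P\rangle$, so the left side of \eqref{lagrange id} equals
\[
e^{cz}\big(\langle P,\tilde P''+c\tilde P'\rangle-\langle P''+cP',\tilde P\rangle\big).
\]
Substitute \eqref{second order}. The terms containing $B$ cancel because $\mathrm{diag}(1/\sigma,-1/\alpha)B$ is symmetric, and \eqref{lagrange id} remains. By \eqref{decay}, the constants $\Omega(u_1,u_2)$ and $\Omega(u_3,u_4)$ tend to zero at $\infty$ and $-\infty$ respectively, so both vanish.
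\end{proof}

Next, $\frac12\,\omega\wedge\omega$ is the standard volume form. Evaluating it on four vectors gives
\begin{equation}\label{volume}
\det[a_2,a_1,y_1,y_2]=\det\big(\omega(a_i,y_j)\big)_{i,j=1,2}\qquad\text{whenever }\omega(a_1,a_2)=0.
\end{equation}
This leads to the lemma on which the rest of the paper depends. The determinant of an empty matrix is taken to be $1$.

\begin{lemma}\label{factor}
Let $a_1,a_2,b_1,b_2$ be curves in $\bbR^4$, differentiable at $t=0$. Suppose that, at $t=0$, the spaces $V=\mathrm{sp}\{a_1,a_2\}$ and $W=\mathrm{sp}\{b_1,b_2\}$ are Lagrangian planes and $a_j=b_j$ for $1\leq j\leq k$. Then
\begin{equation}\label{expansion}
\det[a_2,a_1,b_1,b_2](t)=t^k\det G\,\det T+o(t^k),
\end{equation}
where, with all entries evaluated at $t=0$,
\[
G=\big(\omega(a_i,\dot b_j-\dot a_j)\big)_{i,j\leq k},\qquad
T=\big(\omega(a_i,b_j)\big)_{i,j>k}.
\]
If $\dim(V\cap W)=k$, then $\det T\neq0$.
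\end{lemma}

In our applications, $G$ will be the integral in \eqref{derivative} when the variable is $\lambda$, and the crossing form when the variable is $z$. The Lazutkin--Treschev invariant enters both times as $T$.

\begin{proof}
For each $j\leq k$, subtract the column $a_j$ from the column $b_j$ and divide the result by $t$. This shows that
\[
\lim_{t\to0}t^{-k}\det[a_2,a_1,b_1,b_2](t)=\det[a_2,a_1,y_1,y_2],\qquad
y_j=\begin{cases}\dot b_j-\dot a_j,&j\leq k,\\ b_j,&j>k,\end{cases}
\]
where vectors are now evaluated at $t=0$. By \eqref{volume}, the limit is $\det(\omega(a_i,y_j))$. For $i\leq k<j$ we have $\omega(a_i,y_j)=\omega(b_i,b_j)=0$. The matrix is thus block triangular with diagonal blocks $G$ and $T$, which proves \eqref{expansion}.

If $T$ is singular, then some nonzero combination of the $b_j$ with $j>k$ is $\omega$-orthogonal to every $a_i$. It therefore lies in $V$, along with $b_1,\dots,b_k$, and so $\dim(V\cap W)>k$.
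\end{proof}

\section{Derivative of the Evans Function}
\begin{theorem}\label{derivative thm}
The derivative of the Evans function at the origin is given by \eqref{derivative}.
\end{theorem}

\begin{proof}
By \eqref{normalization}, Lemma \ref{factor} applies to $(a_2,a_1,b_1,b_2)=(u_1,u_2,u_3,u_4)(\lambda,0)$ with $t=\lambda$ and $k=1$. It gives
\[
D'(0)=\Omega(u_1,u_4)\,\lim_{\lambda\to0}\frac1\lambda\,\omega\big(\vp'(0),u_3(\lambda,0)-u_2(\lambda,0)\big).
\]
Let $P_0=(\hat u',\hat v')$, and let $P_i$ consist of the first two components of $u_i(\lambda,\cdot)$. Integrate \eqref{lagrange id} for the pair $\vp',u_3$ over $(-\infty,0]$ and for the pair $\vp',u_2$ over $[0,\infty)$. The terms at infinity vanish by \eqref{decay}, so
\[
\frac1\lambda\,\omega\big(\vp'(0),u_3(\lambda,0)-u_2(\lambda,0)\big)
=\int_{-\infty}^0e^{cz}\langle P_0,P_3\rangle\,dz+\int_0^\infty e^{cz}\langle P_0,P_2\rangle\,dz.
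\]
As $\lambda\to0$, both $P_2$ and $P_3$ tend pointwise to $P_0$, while \eqref{decay} bounds the integrands by a fixed multiple of $e^{-2\kappa|z|}$. The right side therefore tends to $\int_{\bbR}e^{cz}\langle P_0,P_0\rangle\,dz$, which is the integral in \eqref{derivative}.
\end{proof}

\section{The Maslov Index and Its Parity}
In this section $\lambda=0$, and we omit it from the notation. We assume that
\begin{equation}\label{transverse}
E^s(z)\cap E^u(z)=\mathrm{sp}\{\vp'(z)\}.
\end{equation}
This holds if the wave is transversely constructed, which is hypothesis (A4) of \cite{CJ}. Indeed, (A4) says that the three-dimensional center-stable and center-unstable manifolds obtained by appending $c'=0$ are transverse in $\bbR^5$. Their tangent spaces, which contain $E^s\times\{0\}$ and $E^u\times\{0\}$, then meet in a line.

Fix any $\tau$ such that
\begin{equation}\label{tau}
E^s(z)\cap V^u=\{0\}\qquad\text{for all }z\geq\tau.
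\end{equation}
By \eqref{limits}, every large $\tau$ qualifies. A point $z^*\leq\tau$ is a \emph{crossing} if $E^u(z^*)\cap E^s(\tau)\neq\{0\}$. The \emph{crossing form} on this intersection is
\[
\Gamma_{z^*}(\xi,\eta)=\omega\big(\xi,A(z^*)\eta\big).
\]
It is symmetric, as one sees by differentiating the identity $\omega(Y,\tilde Y)=0$ for solutions $Y,\tilde Y$ in $E^u$. The crossing is \emph{regular} if $\Gamma_{z^*}$ is nondegenerate. We write $n_\pm$ for the indices of inertia of a symmetric form, and $\sign=n_+-n_-$ for its signature. The endpoint $\tau$ is always a crossing, with intersection $\mathrm{sp}\{\vp'(\tau)\}$. As in \cite{CJ}, we assume that all crossings are regular and make the following definition.

\begin{define}\label{maslov def}
The \textbf{Maslov index} of the wave is
\[
\Mas=\sum_{z^*<\tau}\sign\Gamma_{z^*}+n_+(\Gamma_\tau).
\]
\end{define}

The finiteness of the sum will come out of the next proof.

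\begin{theorem}\label{parity thm}
The invariant $\Omega(u_1,u_4)$ is nonzero, and its sign is $(-1)^{\Mas}$.
\end{theorem}

\begin{proof}
The crossings are the zeros in $(-\infty,\tau]$ of
\[
\beta(z)=\det[u_1(\tau),u_2(\tau),u_3(z),u_4(z)].
\]
We follow the sign of $\beta$ from left to right. The function $h(z)=u_1(z)\wedge u_2(z)\wedge\zeta_u$ has no zero in $[\tau,\infty)$ by \eqref{tau}, and it is positive for large $z$ by \eqref{orientation} and \eqref{limits}. Hence $e^{-m_uz}\beta(z)\to h(\tau)>0$ as $z\to-\infty$, and $\beta$ is positive near $-\infty$.

Let $z^*$ be a crossing whose intersection has dimension $k$. Extend a basis of the intersection to a basis $a_1,a_2$ of $E^s(\tau)$ and to a basis $b_1,b_2$ of $E^u(z^*)$. Keep the $a_j$ fixed, and continue the $b_j$ as solutions of \eqref{first order}. Then $\det[a_2,a_1,b_1,b_2]$ is a nonzero constant multiple of $\beta$. In Lemma \ref{factor}, with $t=z-z^*$, the matrix $G$ represents $\Gamma_{z^*}$, so both $G$ and $T$ are invertible. Thus $\beta$ vanishes at $z^*$ to order exactly $k$. The crossings are therefore isolated, and since they form a compact set, there are finitely many. Because $k=n_++n_-\equiv\sign\Gamma_{z^*}\pmod 2$, the sign of $\beta$ just to the left of $\tau$ is $(-1)^N$, where $N=\sum_{z^*<\tau}\sign\Gamma_{z^*}$.

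At $z^*=\tau$, \eqref{normalization} and \eqref{transverse} allow us to take the columns of $\beta$ themselves as $a_2,a_1,b_1,b_2$. The same expansion then reads
\[
\beta(z)=(z-\tau)\,\Gamma_\tau(\vp',\vp')\;\omega\big(u_1(\tau),u_4(\tau)\big)+o(z-\tau),
\]
with nonzero leading coefficient. For $z<\tau$, the factor $(z-\tau)\Gamma_\tau(\vp',\vp')$ has sign $(-1)^{n_+(\Gamma_\tau)}$. Hence $(-1)^N=(-1)^{n_+(\Gamma_\tau)}\sgn\Omega(u_1,u_4)$, which is \eqref{parity}.
\end{proof}

This completes the proof of the theorem of \cite{CJ}.

\begin{rem}
The regularity assumption can be removed as well. Robbin and Salamon \cite[\S\S 1--2]{RS} assign to every path of Lagrangian planes an index $\mu$ relative to a fixed plane, here $E^s(\tau)$. It is invariant under homotopies with fixed endpoints, and each homotopy class contains a smooth path with only regular crossings. For such a path, $\mu$ is the sum of the signatures of the crossing forms, with those at the endpoints halved. In a moving basis $b_1,b_2$, the crossing form is the restriction of $(\omega(b_i,\dot b_j))$ to the intersection.

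Choose $z_0$ with $\beta>0$ on $(-\infty,z_0]$. Then $\mu(E^u|_{[z_0,\tau]})+\frac12$ extends Definition \ref{maslov def} to waves with irregular crossings, and Theorem \ref{parity thm} remains true. To see this, replace the path by a homotopic one with regular crossings. Homotopic paths transport orientations in the same way, so the new path has a smooth basis that agrees with $u_3,u_4$ at $z_0$ and at $\tau$. The last two paragraphs of the proof apply to this basis, with the $b_j$ taken to be constant linear combinations of its vectors.
\end{rem}

\section{Application}
We close with the stability index for which these formulas were designed. Two further standard facts enter. The zeros of $D$ are eigenvalues of $L$ \cite{AGJ}, and under the orientation \eqref{orientation} one has $D(\lambda)>0$ for all large real $\lambda$; see \cite[Lemma 4.2]{AJ} and \cite[Lemma 4.2]{Ya}.

\begin{cor}
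If the wave satisfies \eqref{transverse}, then $D'(0)$ is a positive multiple of
\[
(-1)^{\Mas}\int_{-\infty}^{\infty}e^{cz}\left(\frac{(\hat u')^2}{\sigma}-\frac{(\hat v')^2}{\alpha}\right)dz.
\]
If this number is negative, then $L$ has a positive real eigenvalue.
\end{cor}

\begin{proof}
The first claim combines Theorems \ref{derivative thm} and \ref{parity thm}. If $D'(0)<0$, then $D$ is negative just to the right of its zero at the origin. Since it is positive for large $\lambda$, it vanishes somewhere in between.
\end{proof}

Since the wave was required only to satisfy \eqref{transverse}, the criterion covers pulses of any speed, pulses with oscillatory tails, orbit-flip configurations, and the case $\nu_1=\nu_2$ that is set aside in \cite{CJ}.

\begin{thebibliography}{99}

\bibitem{AGJ}
J.~Alexander, R.~Gardner, and C.~K.~R.~T. Jones, \emph{A topological invariant arising in the stability analysis of travelling waves}, J. Reine Angew. Math. \textbf{410} (1990), 167--212.

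\bibitem{AJ}
J.~C. Alexander and C.~K.~R.~T. Jones, \emph{Existence and stability of asymptotically oscillatory double pulses}, J. Reine Angew. Math. \textbf{446} (1994), 49--79.

\bibitem{BB}
T.~J. Burchell and T.~J. Bridges, \emph{Symplectic transversality and the Pego--Weinstein theory}, arXiv:1911.07218.

\bibitem{CB}
F.~Chardard and T.~J. Bridges, \emph{Transversality of homoclinic orbits, the Maslov index and the symplectic Evans function}, Nonlinearity \textbf{28} (2015), 77--102.

\bibitem{CH}
C.-N. Chen and X.~Hu, \emph{Maslov index for homoclinic orbits of Hamiltonian systems}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{24} (2007), 589--603.

\bibitem{Co}
P.~Cornwell, \emph{Opening the Maslov box for traveling waves in skew-gradient systems: counting eigenvalues and proving (in)stability}, Indiana Univ. Math. J. \textbf{68} (2019); arXiv:1709.01908.

\bibitem{CJ}
P.~Cornwell and C.~K.~R.~T. Jones, \emph{A stability index for travelling waves in activator-inhibitor systems}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{150} (2020); arXiv:1703.07773. Statement numbers refer to the arXiv version.

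\bibitem{FP}
P.~M. Fitzpatrick and J.~Pejsachowicz, \emph{Parity and generalized multiplicity}, Trans. Amer. Math. Soc. \textbf{326} (1991), 281--305.

\bibitem{LV}
G.~Lion and M.~Vergne, \emph{The Weil representation, Maslov index and theta series}, Progress in Mathematics, vol.~6, Birkh\"auser, 1980.

\bibitem{Mo}
M.~Morse, \emph{The calculus of variations in the large}, Amer. Math. Soc. Colloq. Publ., vol.~18, 1934.

\bibitem{RS}
J.~Robbin and D.~Salamon, \emph{The Maslov index for paths}, Topology \textbf{32} (1993), 827--844.

\bibitem{Sa}
B.~Sandstede, \emph{Stability of travelling waves}, Handbook of Dynamical Systems, vol.~2, North-Holland, 2002, pp.~983--1055.

\bibitem{Ya}
E.~Yanagida, \emph{Standing pulse solutions in reaction-diffusion systems with skew-gradient structure}, J. Dynam. Differential Equations \textbf{14} (2002), 189--205.

\end{thebibliography}

\end{document}
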